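\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mms}{\mathrm{MMS}}
\newcommand{\balance}{\textsc{Balance}}
\newcommand{\brouwer}{\textsc{Brouwer}}

\begin{document}

\title{No Shortcut for Seven:\\ Envy-Free Cake Cutting With and Without Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the computation of approximately envy-free divisions of a cake into intervals, where consecutive intervals may have to be a prescribed distance apart.
We prove that the problem is PPAD-complete for seven agents with succinctly represented additive valuations.
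The same holds for every larger number of agents and every feasible separation distance, including zero.
Without separation, five agents are known to admit a polynomial-time algorithm, seven were known to be UEOPL-hard, and PPAD-completeness was known from thirteen.
Our result therefore determines the complexity class for every number of agents for which the problem was known to be hard.
We also show that seven agents with monotone valuations require $\Omega(1/\eps)$ value queries to reach envy $\eps$.
Finally, approximating the maximin share of a pie under separation takes $\Theta(1/\eps)$ queries, which answers a question of Elkind, Segal-Halevi, and Suksompong.
\end{abstract}

\section{Introduction}

Seven research groups have been granted one night at a telescope.
Each group needs a single uninterrupted slot, and the instrument must be recalibrated for ten minutes between slots.
The groups disagree about which hours are valuable, since their targets rise and set at different times.
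The director would like a schedule that wastes no further time and in which no group wishes to swap with another.
She has been told that such a schedule always exists.
Is there a quick way to find it?

This is the problem of \emph{envy-free cake cutting} with connected pieces.
Existence follows from Sperner's lemma \cite{Su99}, and Elkind, Segal-Halevi, and Suksompong \cite{ESS22} showed that it survives the requirement that pieces be separated.
An exact solution cannot be found with finitely many queries, with or without separation \cite{ESS22,Str08}.
One therefore tolerates envy $\eps$ and asks for a running time polynomial in $\log(1/\eps)$.
Elkind et al.\ achieved such a dependence for maximin share fairness on a cake, and proposed low-envy allocations as a direction for further work.

In this paper, we show that for seven agents the director faces the full difficulty of the fixed-point theorem that promised her a schedule.
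Unless every problem in PPAD can be solved in polynomial time, there is no shortcut, even when valuations are additive.

\subsection{Our Results}

In Section~\ref{sec:cake}, we prove that finding a connected $\eps$-envy-free allocation is PPAD-complete for every fixed number $n\ge7$ of additive agents and every separation parameter $s\in[0,\frac1{n-1})$.
Since five agents can be handled in polynomial time when $s=0$ \cite{FHLT26,MS26}, the number seven cannot be lowered by more than one unless $\mathrm{PPAD}=\mathrm{FP}$.
We make no claim about six agents.

The difficulty is that a fixed-point instance is a function of two variables, while an additive agent sees only a sum of functions of single cuts.
We store the instance row by row on three tapes.
Three cuts act as reading heads, and a fourth acts as a clock that tells the heads where to go.
Because densities are nonnegative, our seven agents can push the heads relative to one another in one direction only.
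We find a schedule that obeys this restriction and in which the heads that rest on the correct row always outvote those in transit.

The same framework gives an $\Omega(1/\eps)$ query lower bound for seven agents with monotone valuations.
In Section~\ref{sec:pie}, we give a short negative answer to the open question of \cite[Section~4]{ESS22} on the maximin share of a pie.
Table~\ref{table:summary} collects these results.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\small
\begin{tabular}{|l|c|c|}
\hline
Task & Previously & This paper\\ \hline\hline
$\eps$-envy-freeness, additive, $7\le n\le12$, $s=0$ & UEOPL-hard \cite{MS26} & PPAD-complete (Thm.~\ref{thm:main})\\ \hline
$\eps$-envy-freeness, additive, $n\ge7$, fixed $s>0$ & --- & PPAD-complete (Thm.~\ref{thm:main})\\ \hline
Value queries, monotone, $n\ge7$ & $\Omega(\eps^{-1/3})$ \cite{MS26} & $\Omega(1/\eps)$ (Thm.~\ref{thm:monotone})\\ \hline
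Queries for the maximin share of a pie & $O(1/\eps)$ \cite{ESS22} & $\Theta(1/\eps)$ (Thm.~\ref{thm:pie})\\ \hline
\end{tabular}
\caption{Summary of results. The query bounds concern deterministic algorithms.}
\label{table:summary}
\end{table}

\subsection{Related Work}

Algorithms that use polylogarithmically many queries were given for three agents by Deng, Qi, and Saberi \cite{DQS12} and for four by Hollender and Rubinstein \cite{HR25}.
Five agents were handled independently by Mackenzie and Suzuki \cite{MS26} and by Filos-Ratsikas et al.\ \cite{FHLT26}.
Br\^anzei and Nisan \cite{BN22} showed that $O(n/\eps)$ Robertson--Webb queries suffice for any number of additive agents.

The early hardness results required preferences that depend on the whole partition \cite{DQS12} or that are not monotone \cite{HR25}.
Kawase, Roy, and Sanpui \cite{KRS26} proved PPAD-completeness for additive valuations when the number of agents is part of the input.
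The closest work to ours is that of Mackenzie and Suzuki \cite{MS26}.
They encoded a problem about two crossing curves with seven additive agents, obtaining UEOPL-hardness and an $\Omega(\eps^{-1/3})$ query bound.
They reached PPAD-completeness by a separate construction with thirteen agents.

We borrow two ideas from these papers.
The first, due to \cite{KRS26} and developed in \cite{MS26}, is to give each agent two preferred regions, arrange the agents in a cycle that differs from the physical order of the regions, and sum the envy inequalities around the cycle.
The second, from the thirteen-agent construction of \cite{MS26}, is to combine three table lookups of which one may be wrong; it goes back to the averaging device of Daskalakis, Goldberg, and Papadimitriou \cite{DGP09}.
The new ingredients are the one-way schedule and the system of six equations that executes it with six cuts.

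\section{Preliminaries}

The cake is $[0,1]$, and there are $n$ agents.
Agent $i$ assigns a value $v_i(x,x')$ to each interval $[x,x']$, with $v_i(x,x)=0$ and $v_i(0,1)=1$.
All valuations are Lipschitz in the endpoints and \emph{monotone}, meaning that enlarging an interval never lowers its value.
A valuation is \emph{additive} if it is the integral of a nonnegative density.
A \emph{value query} returns $v_i(x,x')$.

\begin{definition}
Let $s\in[0,\frac1{n-1})$.
An \emph{exactly $s$-separated allocation} gives each agent one of the intervals
\[
[0,x_1],\ [x_1+s,x_2],\ \dots,\ [x_{n-1}+s,1],
\]
with different agents receiving different intervals.
It is \emph{$\eps$-envy-free} if no agent values another agent's piece more than $\eps$ above her own.
\end{definition}

The case $s=0$ is ordinary connected cake cutting.
In the computational problem, $n$ and a rational $s$ are fixed.
As in \cite{HR25,MS26}, the input consists of polynomial-time procedures that evaluate the valuations, together with a Lipschitz bound and $\eps$ in binary.
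Succinctness is necessary for hardness, because explicitly listed piecewise constant densities can be handled in polynomial time for fixed $n$ \cite{AFGST17}.

Throughout, $\|\cdot\|$ is the maximum norm.
In the problem \brouwer, we are given an $M$-Lipschitz map $g\colon[0,1]^2\to[0,1]^2$ and $\rho\in(0,1)$, and must find $p$ with $\|g(p)-p\|\le\rho$.
We use two known facts.
\begin{itemize}
\item[(B1)] \brouwer{} is PPAD-hard when $g$ is given by a polynomial-time procedure and $M,\rho$ are given in binary. This follows by interpolating the discrete instances of Chen and Deng \cite{CD09}.
\item[(B2)] For a suitable absolute constant $M$, every deterministic algorithm with oracle access to $g$ needs $\Omega(1/\rho)$ evaluations \cite{HPV89,CD08}.
\end{itemize}
It will be convenient to rescale the problem.

\begin{lemma}\label{lem:field}
From an instance of \brouwer{} one can construct an integer $R\ge100$ with $R=O((M+1)/\rho)$ and a map $\Phi=(\Phi_1,\Phi_2)\colon\R^2\to[-1,1]^2$, computable with one evaluation of $g$, such that:
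\begin{itemize}
\item[(a)] $\Phi$ is $\frac1{100}$-Lipschitz;
\item[(b)] $\Phi_k(p)=\sgn p_k$ whenever $|p_k|\ge R-2$;
\item[(c)] any $p$ with $\|\Phi(p)\|<1$ yields a solution of the instance.
\end{itemize}
\end{lemma}

\begin{proof}
Put $q=\rho p/(100(M+1))$, and let $\bar q$ be the coordinatewise projection of $q$ onto $[0,1]^2$.
Let $\Phi(p)$ be $(q-g(\bar q))/\rho$ with each coordinate truncated to $[-1,1]$.
This gives (a).
If $|q_k|\ge2$ then $\Phi_k(p)=\sgn q_k$, so (b) holds for $R=\lceil200(M+1)/\rho\rceil+2$.
If $\|\Phi(p)\|<1$, then $\|\bar q-g(\bar q)\|\le\|q-g(\bar q)\|<\rho$.
\end{proof}

\section{Cake Cutting}
\label{sec:cake}

Our main result is the following.

\begin{theorem}\label{thm:main}
For every fixed $n\ge7$ and every fixed rational $s\in[0,\frac1{n-1})$, finding an exactly $s$-separated $\eps$-envy-free allocation is PPAD-complete.
Hardness holds even for additive valuations with bounded, piecewise constant densities.
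\end{theorem}

The proof passes through an intermediate problem that isolates what six cuts can compute.
Fix the directed cycle
\[
\mathcal C:\qquad 1\to6\to3\to5\to2\to7\to4\to1 .
\]
No two neighbors on $\mathcal C$ are consecutive integers.
Its vertices will be pieces of cake, and its arcs will be agents.

\begin{framed}
\noindent Problem \balance.

\paragraph{Input:}
Numbers $L_1,\dots,L_6,\eta>0$ and functions $\Theta_1,\dots,\Theta_6$ of $\xi\in\prod_{k=1}^6[-L_k,L_k]$; we set $\Theta_7=0$.
For every arc $e=(j\to j')$ of $\mathcal C$, we are given a decomposition
\[
\Theta_{j'}(\xi)-\Theta_j(\xi)=U_{e,j'}(\xi_{j'-1},\xi_{j'})-U_{e,j}(\xi_{j-1},\xi_j).
\]
Each $U$ is Lipschitz, nonincreasing in its first argument, and nondecreasing in its second.
The arguments $\xi_0$ and $\xi_7$ are omitted.

\paragraph{Output:}
A point $\xi$ such that, for every $k\le6$,
\begin{equation}\label{eq:balanced}
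|\Theta_k(\xi)|\le\eta\qquad\text{or}\qquad\xi_k=-L_k\sgn\Theta_k(\xi).
\end{equation}
\end{framed}

An instance is \emph{separable} if every $U_{e,j}$ has the form $r_{e,j}(\xi_j)-\ell_{e,j}(\xi_{j-1})$ with $r_{e,j}$ and $\ell_{e,j}$ nondecreasing.

\subsection{From Balancing to Envy-Freeness}

\begin{lemma}\label{lem:realize}
Fix $n\ge7$ and $s\in[0,\frac1{n-1})$.
Consider an instance of \balance{} in which all the functions $U$ (in the separable case, also all $r$ and $\ell$) are $O(1)$-Lipschitz and bounded in absolute value by $C\ge\max\{\eta,L_1,\dots,L_6\}$.
There are $n$ monotone, $O(1)$-Lipschitz valuations such that every exactly $s$-separated $\eps$-envy-free allocation yields a solution, where $\eps=\eta/(9600n^2C)$.
Each value query can be answered with $O(1)$ evaluations of the given functions.
If the instance is separable, the valuations are additive.
\end{lemma}

\begin{proof}
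Number the pieces $8-n,\dots,7$ from left to right, and let $x_j$ be the right endpoint of piece $j$.
If $n>7$, extend $\mathcal C$ by inserting the even numbers $j\le0$, in increasing order, into the arc $3\to5$, and the odd ones into the arc $5\to2$.
Neighbors on the extended cycle are still never consecutive integers.
Create one agent for each arc, and call the two ends of the arc \emph{her indices}.
At an index $j\ge1$, she inherits the function $U_{e,j}$ of the original arc on which she lies.
At an index $j\le0$, her function is $0$.

\smallskip\noindent\emph{The valuations.}
Lay out $n$ blocks $B_{8-n},\dots,B_7$ of equal length, starting at $0$ and ending at $1$, with gaps of length exactly $s$.
Let $\beta_j$ be the measure that spreads mass $1$ uniformly over the first third of $B_j$ and, if $j<7$, mass $0.1$ uniformly over its last third.
For $1\le k\le6$, identify the middle third $Z_k$ of $B_k$ with $[-L_k,L_k]$ by an increasing affine map.
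Write $\xi_k(x)$ for the coordinate of the point of $Z_k$ nearest to $x$.
Put
\[
\zeta=\frac1{100n},\qquad \nu=\frac{\zeta}{32C}.
\]
The valuation of agent $e$ is the sum, over her two indices $j$, of $\beta_j$ and a small valuation $w_{e,j}$.
In general, we take
\[
w_{e,j}(x,x')=\nu\,\chi_j(x,x')\,\bigl(2C+U_{e,j}(\xi_{j-1}(x-s),\xi_j(x'))\bigr),
\]
where $\chi_j(x,x')$ is the fraction of the first sixth of $B_j$ covered by $[x,x']$.
This is a product of nonnegative monotone factors.
In the separable case, we instead let $w_{e,j}$ be the sum of three measures:
\begin{itemize}
\item the measure on $Z_j$ whose increments are those of $\nu r_{e,j}(\xi_j(x))$;
\item the measure on $Z_{j-1}+s$ whose increments are those of $\nu\ell_{e,j}(\xi_{j-1}(x-s))$;
\item mass $\nu(2C+r_{e,j}(-L_j)-\ell_{e,j}(L_{j-1}))\ge0$, spread over the first sixth of $B_j$.
\end{itemize}
Terms with an omitted argument are zero.
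In both cases, the two small valuations of an agent total at most $8\nu C=\zeta/4$.
Moreover,
\begin{equation}\label{eq:small}
w_{e,j}(x,x')=\nu\bigl(2C+U_{e,j}(\xi_{j-1}(x-s),\xi_j(x'))\bigr)
\end{equation}
whenever $[x,x']$ contains the first sixth of $B_j$.

Each agent values the cake at between $2$ and $3$.
We work with these unnormalized valuations, for which an $\eps$-envy-free allocation of the normalized instance has envy at most $\eps':=3\eps=\nu\eta/n\le\zeta/4$.
Fix such an allocation.

\smallskip\noindent\emph{Piece $j$ contains most of block $j$.}
Let $q_j$ be the largest $\beta_j$-mass of a single piece.
Each of the $n-1$ separators $[x_j,x_j+s]$ meets the interior of at most one block.
Hence some block lies within one piece, and $\max_jq_j\ge1$.
By the pigeonhole principle, there is a $\theta\in\{1,1-\zeta,\dots,1-n\zeta\}$ such that no $q_j$ lies in $[\theta-\zeta,\theta)$.
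Note that $\theta\ge0.99$, and that $S=\{j:q_j\ge\theta\}$ is nonempty.

Call a piece \emph{large} if it has $\beta_j$-mass at least $\theta$ for some $j$.
Since $2\theta>1.1$, each $j\in S$ makes exactly one piece large, so there are at most $|S|$ large pieces.
A piece that is not large contains no whole block, and thus meets at most one of the two blocks of any agent.
Its $\beta_j$-mass is below $\theta-\zeta$ for every $j$: for $j\notin S$ by the choice of $\theta$, and for $j\in S$ because it is at most $1.1-\theta$.
Every agent therefore values it below $\theta-3\zeta/4$.

An agent with an index in $S$ values some piece at $\theta$ or more, so she must own a large piece.
A nonempty proper subset $S$ of a cycle touches more than $|S|$ arcs.
It follows that $S$ contains all indices and that all $n$ pieces are large, each for a different block.
By the left-to-right order, piece $j$ has $\beta_j$-mass $q_j\ge0.99$.

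\smallskip\noindent\emph{Cut $j$ lies in block $j$.}
Piece $j$ meets no blocks other than $B_{j-1},B_j,B_{j+1}$, and it has mass at most $0.11$ in each neighboring block.
Hence every agent owns one of the two pieces that carry her indices.
For an agent $e=(j\to j')$, let $d_e$ be her value for piece $j'$ minus her value for piece $j$.
A cycle has only two matchings of arcs to their endpoints, so
\begin{equation}\label{eq:onesign}
d_e\ge-\eps'\text{ for all }e,\qquad\text{or}\qquad d_e\le\eps'\text{ for all }e.
\end{equation}
Also $|d_e-(q_{j'}-q_j)|\le\zeta/4$.
Going around the cycle, we find that any two of the $q_j$ differ by at most $n\zeta/2<0.1$.
Since $q_7\le1$, no piece $j<7$ contains all of $B_j$.
Now proceed from left to right.
If piece $j<7$ starts no later than $B_j$, then it must end inside $B_j$, and so piece $j+1$ starts no later than $B_{j+1}$.
Thus $x_j\in B_j$ for all $j<7$, each piece $j$ contains the first sixth of $B_j$, and $q_7=1$.

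\smallskip\noindent\emph{The cuts are balanced.}
Set $\xi_k=\xi_k(x_k)$ for $1\le k\le6$, and $b_j=q_j-1$.
Then $b_7=0$.
Furthermore, $b_k>0$ implies $\xi_k=L_k$, and $b_k<0$ implies $\xi_k=-L_k$.
Both $\beta_j$ and $w_{e,j}$ vanish on all pieces other than $j-1,j,j+1$.
By \eqref{eq:small}, the sum of $d_e$ over the agents on an original arc $j\to j'$ is therefore
\[
(b_{j'}+\nu\Theta_{j'}(\xi))-(b_j+\nu\Theta_j(\xi)).
\]
In particular, $\sum_ed_e=0$.
Together with \eqref{eq:onesign}, this bounds the sum of $d_e$ over any set of agents by $n\eps'=\nu\eta$ in absolute value.
Summing along the cycle from $7$ to $k$ gives $|b_k+\nu\Theta_k(\xi)|\le\nu\eta$.
If $\Theta_k(\xi)>\eta$, then $b_k<0$ and $\xi_k=-L_k$.
The case $\Theta_k(\xi)<-\eta$ is symmetric, so \eqref{eq:balanced} holds.
\end{proof}

\subsection{Additive Valuations}

We now encode the map $\Phi$ of Lemma~\ref{lem:field} in a separable instance of \balance.
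Cuts $1$, $2$, and $4$ are the reading heads, and cut $5$ is the clock.
The parameters are
\begin{gather*}
W=100R,\qquad D=2W+4,\qquad \alpha=\frac1{2D},\qquad h=\frac\alpha3,\qquad\eta=\frac h{100},\\
\lambda=\frac{10h}W,\qquad\kappa=\frac h{1500W},\qquad\Lambda=\frac{2D}\kappa,\qquad T=4R\Lambda .
\end{gather*}

\paragraph{Tapes.}
For an integer $r$ with $|r|\le R$, define \emph{row $r$} as the function $K_r\colon\R\to[-1,1]^2$ that is linear between consecutive integers and satisfies
\[
K_r(i)=\Phi(r,i)\ \text{ for integers }|i|\le W+1,\qquad K_r(z)=0\ \text{ for }|z|\ge W+2.
\]
The three heads have spacings and weights
\[
(D_1,D_2,D_4)=\bigl(D,\,-D,\,4D+\tfrac12\bigr),\qquad(\omega_1,\omega_2,\omega_4)=(2,3,2).
\]
The tape of head $k$ is
\[
H_k(z)=\bigl(f_k(z),g_k(z)\bigr)=\omega_kh\sum_{r=-R}^RK_r(z-rD_k).
\]
Different rows on a tape do not overlap, and each row is $1$-Lipschitz.
Hence $H_k$ is $\omega_kh$-Lipschitz and $\|H_k\|\le\omega_kh$.

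\paragraph{Schedule.}
We specify an intended position $\sigma_k(t)$ for head $k$ at each time $t$.
Divide $[-T,T]$ into \emph{stages} $r=-R,\dots,R-1$, each consisting of four steps of duration $\Lambda$.
At the start of stage $r$, we have $\sigma_k=rD_k$.
Within each step the heads move at constant speed, by the following amounts.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|ccc|l|l|}
\hline
Step & $\sigma_2$ & $\sigma_1$ & $\sigma_4$ & Heads resting on a row & Other heads\\ \hline\hline
1 & $-D$ & $0$ & $\frac12$ & $1$ and $4$ (weight $4$) & $2$ in transit (weight $3$)\\ \hline
2 & $0$ & $0$ & $D$ & $1$ and $2$ (weight $5$) & $4$ in transit (weight $2$)\\ \hline
3 & $0$ & $D$ & $2D$ & $2$ (weight $3$) & $1$ in transit (weight $2$), $4$ on blank tape\\ \hline
4 & $0$ & $0$ & $D$ & $1$ and $2$ (weight $5$) & $4$ in transit (weight $2$)\\ \hline
\end{tabular}
\end{center}

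Outside $[-T,T]$, the $\sigma_k$ are extended as constants.
Write
\[
a=\sigma_1-\sigma_2,\qquad c=\sigma_4-\sigma_1,\qquad\bar a=(1+\alpha)a .
\]
The functions $\sigma_k$, $a$, and $c$ are $\kappa$-Lipschitz.
The crucial property of the schedule is that
\begin{equation}\label{eq:oneway}
a,\quad c,\quad\text{and}\quad c-\alpha a\quad\text{are nondecreasing.}
\end{equation}
Indeed, over the four steps $a$ increases by $D,0,D,0$ and $c$ by $\frac12,D,D,D$, while $\alpha D=\frac12$.
The slight drift of head $4$ in step 1 is there precisely to make $c-\alpha a$ nondecreasing.

\begin{lemma}\label{lem:vote}
Let $t$ belong to stage $r$, let $|y|\le W$, and suppose that $|z_k-\sigma_k(t)-y|\le\frac12$ for $k=1,2,4$.
If $|\Phi_i(r,y)|=1$, then coordinate $i$ of $H_1(z_1)+H_2(z_2)+H_4(z_4)$ has the sign of $\Phi_i(r,y)$ and absolute value at least $0.9h$.
\end{lemma}

\begin{proof}
For a resting head, $\sigma_k(t)$ is within $\frac12$ of $r'D_k$ for some $r'\in\{r,r+1\}$.
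Thus $H_k(z_k)=\omega_khK_{r'}(z)$ with $|z-y|\le1$.
By Lemma~\ref{lem:field}(a), $K_{r'}(z)$ is within $0.02$ of $\Phi(r,y)$.
In step 3, $\sigma_4(t)$ is at distance at least $D$ from the center of every row, so $H_4(z_4)=0$.
In every step, the resting heads have total weight at most $5$, and this weight exceeds that of the head in transit by at least $1$.
The margin is therefore at least $h-5\cdot0.02h=0.9h$.
\end{proof}

\paragraph{Equations.}
Below, $f_k$ and $g_k$ are always evaluated at $\xi_k$.
Let
\[
(L_1,\dots,L_6)=(T,\,2T,\,6T,\,11T,\,T,\,4T)
\]
and
\begin{align*}
\Theta_1&=\xi_1-\xi_3+\xi_6-\sigma_1(\xi_6)+g_1+g_4,\\
\Theta_2&=(1+\alpha)(\xi_2-\xi_1)+\bar a(\xi_6),\\
\Theta_3&=\xi_3-\xi_5-2(1-\lambda)\bigl(\xi_2-\sigma_2(\xi_3)\bigr)+\bar a(\xi_6)-\bar a(\xi_3)+f_1+g_1+2g_2+g_4,\\
\Theta_4&=\xi_4-\xi_3+\xi_6-\sigma_1(\xi_6)-c(\xi_3)+g_4,\\
\Theta_5&=\xi_2-\xi_4+\bar a(\xi_6)+(c-\alpha a)(\xi_5)+f_1+g_1+f_2+f_4,\\
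\Theta_6&=2\xi_6-\xi_5-\xi_3+f_1+g_1+g_4 .
\end{align*}
Informally, equations $2,3,4,6$ make the three heads read at a common offset $y$ from their intended positions.
Equations $1$ and $5$ then ask for the sum of the readings to vanish.

\begin{lemma}\label{lem:separable}
These functions form a separable instance of \balance.
\end{lemma}

\begin{proof}
Put $\gamma=2(1-\lambda)\sigma_2-\bar a$, a $4\kappa$-Lipschitz function.
The differences along the seven arcs are
\begin{align*}
\Theta_6-\Theta_1&=[\xi_6+\sigma_1(\xi_6)]-[\xi_5]-[\xi_1-f_1],\\
\Theta_3-\Theta_6&=[2\xi_3+\gamma(\xi_3)]-[2(1-\lambda)\xi_2-2g_2]-[2\xi_6-\bar a(\xi_6)],\\
\Theta_5-\Theta_3&=[\xi_5+(c-\alpha a)(\xi_5)]-[\xi_4-f_4+g_4]-[\xi_3+\gamma(\xi_3)]+[(3-2\lambda)\xi_2+f_2-2g_2],\\
\Theta_2-\Theta_5&=[\alpha\xi_2-f_2]-[(1+\alpha)\xi_1+f_1+g_1]-[(c-\alpha a)(\xi_5)]+[\xi_4-f_4],\\
\Theta_7-\Theta_2&=-[\bar a(\xi_6)]-[(1+\alpha)\xi_2]+[(1+\alpha)\xi_1],\\
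\Theta_4-\Theta_7&=[\xi_4+g_4]-[\xi_3+c(\xi_3)]+[\xi_6-\sigma_1(\xi_6)],\\
\Theta_1-\Theta_4&=[\xi_1+g_1]-[\xi_4]+[c(\xi_3)].
\end{align*}
Each bracket depends on one variable.
On the arc $j\to j'$, the brackets in $\xi_{j'}$ and $\xi_{j-1}$ carry a plus sign, those in $\xi_j$ and $\xi_{j'-1}$ carry a minus sign, and no other variable occurs.
It remains to check that every bracket is nondecreasing.
For $\bar a(\xi_6)$, $c(\xi_3)$, and $(c-\alpha a)(\xi_5)$, this is \eqref{eq:oneway}.
For $\alpha\xi_2-f_2$, it holds because $f_2$ is $3h$-Lipschitz and $3h=\alpha$.
Every other bracket is a linear term of slope at least $1$ plus a $\frac12$-Lipschitz function.
\end{proof}

\begin{lemma}\label{lem:sound}
Let $\xi$ solve this instance.
Put $t=\xi_5$ and $y=\xi_2-\sigma_2(t)$, and let $r$ be a stage containing $t$.
Then $\|\Phi(r,y)\|<1$.
\end{lemma}

\begin{proof}
\emph{Step 1: four equations hold.}
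In each of $\Theta_2,\Theta_3,\Theta_4,\Theta_6$, the terms that are not linear in $\xi$ total at most $11RD\le T/2$ in absolute value.
If $\xi_k=L_k$ for $k=2,3,4,6$, the linear part of $\Theta_k$ is at least
\[
2T-T,\qquad6T-T-4T,\qquad11T-6T-4T,\qquad8T-T-6T,
\]
respectively, so $\Theta_k>0$.
Likewise $\Theta_k<0$ if $\xi_k=-L_k$.
The second alternative in \eqref{eq:balanced} is thus impossible, and
\begin{equation}\label{eq:gates}
|\Theta_2|,\ |\Theta_3|,\ |\Theta_4|,\ |\Theta_6|\le\eta .
\end{equation}
Let $\delta=|\xi_3-t|+|\xi_6-t|$.
The bounds on $\Theta_3$ and $\Theta_6$ give
\[
|\xi_3-t|\le2|y|+4\kappa\delta+13h,\qquad|\xi_6-t|\le\tfrac12|\xi_3-t|+4h .
\]
Hence $\delta\le3|y|+6\kappa\delta+24h$, and so
\begin{equation}\label{eq:delta}
\delta\le4|y|+1 .
\end{equation}
Also, the definition of $\Theta_2$ shows that $\xi_1-\sigma_1(t)=y+a(\xi_6)-a(t)-\Theta_2/(1+\alpha)$.
Therefore
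\begin{equation}\label{eq:head1}
|\xi_1-\sigma_1(t)-y|\le\kappa\delta+\eta .
\end{equation}

\emph{Step 2: the other two equations read the tapes.}
Define
\[
\Psi_1=\Theta_4+\Theta_5-\Theta_1-\frac{\Theta_2}{1+\alpha},\qquad
\Psi_2=\Theta_1+\frac{\Theta_2}{1+\alpha}+\frac{\Theta_3-\Theta_6}2 .
\]
By \eqref{eq:gates},
\begin{equation}\label{eq:psi-theta}
|\Psi_1-(\Theta_5-\Theta_1)|\le2\eta,\qquad|\Psi_2-\Theta_1|\le2\eta .
\end{equation}
Substituting the definitions, we obtain
\begin{align*}
\Psi_1&=f_1+f_2+f_4+c(t)-c(\xi_3)+\alpha\bigl(a(\xi_6)-a(t)\bigr),\\
\Psi_2&=g_1+g_2+g_4+\lambda\bigl(\xi_2-\sigma_2(\xi_3)\bigr)+\sigma_2(\xi_3)-\sigma_2(\xi_6)+\tfrac12\bigl(\bar a(\xi_6)-\bar a(\xi_3)\bigr).
\end{align*}
Write $H=H_1(\xi_1)+H_2(\xi_2)+H_4(\xi_4)$, so that $\|H\|\le7h$.
By \eqref{eq:delta} and the choice of $\kappa$,
\begin{equation}\label{eq:read}
\|\Psi-H-(0,\lambda y)\|\le3\kappa\delta\le\frac h{100}\cdot\frac{\max\{|y|,W\}}W .
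\end{equation}

\emph{Step 3: the heads are aligned.}
Suppose that $|y|>W$.
Since $\lambda|y|=10h|y|/W$, inequality \eqref{eq:read} shows that $\Psi_2$ has the sign of $y$ and $|\Psi_2|\ge2h$.
By \eqref{eq:psi-theta} and \eqref{eq:balanced}, we get $\xi_1=-T\sgn y$.
However, \eqref{eq:head1} says that $\xi_1-\sigma_1(t)$ has the sign of $y$, and $|\sigma_1(t)|\le RD<T$.
This is a contradiction, so $|y|\le W$.

Now $\kappa\delta\le h/300$, and \eqref{eq:head1} gives $|\xi_1-\sigma_1(t)-y|\le h$.
In particular $|\xi_1|<T$, whence
\begin{equation}\label{eq:theta1}
|\Theta_1|\le\eta,\qquad|\Psi_2|\le3\eta,\qquad|\Psi_1-\Theta_5|\le3\eta .
\end{equation}
The identity $\Theta_4-\Theta_1=\xi_4-\xi_1-c(\xi_3)-g_1$ then yields
\[
|\xi_4-\sigma_4(t)-y|\le h+\kappa\delta+2h+2\eta\le4h .
\]
Thus Lemma~\ref{lem:vote} applies with $z_k=\xi_k$, and the error in \eqref{eq:read} is at most $h/100$.

\emph{Step 4: decoding.}
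Suppose that $|\Phi_2(r,y)|=1$.
If $|y|\ge R-2$, then $\lambda y$ has the sign of $\Phi_2(r,y)$ by Lemma~\ref{lem:field}(b).
Otherwise $|\lambda y|\le h/10$.
In either case Lemma~\ref{lem:vote} gives $|\Psi_2|\ge0.79h$, contradicting \eqref{eq:theta1}.

Suppose that $|\Phi_1(r,y)|=1$.
By Lemma~\ref{lem:vote} and \eqref{eq:theta1}, $\Theta_5$ has the sign of $\Phi_1(r,y)$ and $|\Theta_5|\ge0.86h>\eta$.
So $t=-T\,\Phi_1(r,y)$ by \eqref{eq:balanced}.
But at $t=T$ we have $r=R-1$ and $\Phi_1(r,y)=1$, and at $t=-T$ we have $r=-R$ and $\Phi_1(r,y)=-1$.
This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership in PPAD is the standard discretization of the proof by Sperner's lemma \cite{DQS12,HR25}.
It applies to every $s$, because the exactly $s$-separated partitions form a simplex to which the same labeling applies \cite[Section~5]{ESS22}.

For hardness, start from an instance of \brouwer{} as in (B1), and construct $\Phi$ and the instance of \balance{} above.
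All parameters have polynomially many bits.
The brackets in Lemma~\ref{lem:separable} are piecewise linear, $4$-Lipschitz, and bounded by $C=20T$.
Each can be evaluated in polynomial time by locating the relevant step or row and making $O(1)$ calls to $\Phi$.
Lemma~\ref{lem:realize} therefore produces additive valuations with bounded, piecewise constant densities, and a tolerance $\eps$ of polynomial bit length.
An $\eps$-envy-free allocation yields a solution of \balance, and by Lemmas~\ref{lem:sound} and~\ref{lem:field}(c), a solution of \brouwer.
\end{proof}

\subsection{Monotone Valuations}

A monotone agent can read a table indexed by both endpoints of her piece.
The tapes are then unnecessary, and the reduction loses only a constant factor in precision.

\begin{theorem}\label{thm:monotone}
Fix $n\ge7$ and $s\in[0,\frac1{n-1})$.
Every deterministic algorithm that finds an exactly $s$-separated $\eps$-envy-free allocation for monotone, $O(1)$-Lipschitz valuations makes $\Omega(1/\eps)$ value queries in the worst case.
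\end{theorem}

\begin{proof}
Take $\Phi$ from Lemma~\ref{lem:field}, and put
\[
G_1=\Phi_1\Bigl(\xi_5,\frac{2\xi_4-\xi_5}3\Bigr),\qquad G_2=\Phi_2(\xi_3-2\xi_2,\ \xi_2).
\]
Let $\eta=0.01$, let $(L_1,\dots,L_6)=(R,2R,6R,9R,R,4R)$, and define
\begin{align*}
\Theta_1&=\xi_1-\xi_3+\xi_6,&\Theta_2&=3\xi_2-3\xi_1,&\Theta_3&=\xi_3-2\xi_2-\xi_5+2G_2,\\
\Theta_4&=2\xi_4-2\xi_3+\xi_6,&\Theta_5&=3\xi_2-2\xi_4+\xi_5+G_1,&\Theta_6&=2\xi_6-\xi_5-\xi_3 .
\end{align*}
The decompositions required by \balance{} are
\begin{align*}
\Theta_6-\Theta_1&=[\xi_6-\xi_5]-[\xi_1],\\
\Theta_3-\Theta_6&=[2\xi_3-2\xi_2+2G_2]-[2\xi_6],\\
\Theta_5-\Theta_3&=[2\xi_5-2\xi_4+G_1]-[\xi_3-5\xi_2+2G_2],\\
\Theta_2-\Theta_5&=[-3\xi_1]-[\xi_5-2\xi_4+G_1],\\
\Theta_7-\Theta_2&=[0]-[3\xi_2-3\xi_1],\\
\Theta_4-\Theta_7&=[2\xi_4-2\xi_3]-[-\xi_6],\\
\Theta_1-\Theta_4&=[\xi_1]-[2\xi_4-\xi_3].
\end{align*}
The brackets have the required monotonicity, since $G_1$ and $G_2$ are $\frac1{50}$-Lipschitz in each variable.

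Let $\xi$ be a solution, and set $p=(\xi_5,\xi_2)$.
For $k=2,3,4,6$, the function $\Theta_k$ is positive at $\xi_k=L_k$ and negative at $\xi_k=-L_k$, so $|\Theta_k|\le\eta$.
We have the identities
\[
\Theta_1+\tfrac13\Theta_2+\tfrac12(\Theta_3-\Theta_6)=G_2,\qquad
\Theta_5+\Theta_4+\tfrac32\Theta_3-\tfrac12\Theta_6=G_1+3G_2 .
\]
Hence $|\Theta_1-G_2|\le2\eta$ and $|\Theta_5-G_1-3G_2|\le3\eta$.
Since
\[
\xi_3-2\xi_2=\xi_5+\Theta_3-2G_2,\qquad\frac{2\xi_4-\xi_5}3=\xi_2+\frac{G_1-\Theta_5}3,
\]
both $G_1$ and $G_2$ evaluate $\Phi$ within distance $3$ of $p$.
Thus $|G_i-\Phi_i(p)|\le0.03$ for $i=1,2$.

If $|\Phi_2(p)|=1$, then \eqref{eq:balanced} forces $\xi_1=-R\,\Phi_2(p)$.
As $|\xi_2-\xi_1|\le\eta$, this contradicts Lemma~\ref{lem:field}(b).
So $|\Phi_2(p)|<1$.
It follows that $|\xi_2|<R-2$ and $|\xi_1|<R$, and therefore $|\Theta_1|\le\eta$ and $|G_2|\le3\eta$.
Consequently $|\Theta_5-\Phi_1(p)|\le0.15$.
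If $|\Phi_1(p)|=1$, then $\xi_5=-R\,\Phi_1(p)$, which also contradicts Lemma~\ref{lem:field}(b).
Hence $\|\Phi(p)\|<1$.

Apply Lemma~\ref{lem:realize} with $C=O(R)$.
For constant $M$, the resulting tolerance is $\eps=\Theta(\rho)$, and each value query costs $O(1)$ evaluations of $g$.
The theorem follows from (B2).
\end{proof}

\section{Pie Cutting}
\label{sec:pie}

A \emph{pie} is a cake whose endpoints are identified.
For $k\ge2$ and $s\in(0,1/k)$, the maximin share $\mms^k$ of an additive agent is the largest $r$ for which the pie contains $k$ arcs, each worth at least $r$, with consecutive arcs at distance at least $s$.
In the Robertson--Webb model, an algorithm may ask a value query, or ask for the first point $x'$ at which $v(x,x')$ reaches a given amount.

Elkind et al.\ \cite{ESS22} showed that $O(1/\eps)$ such queries suffice to find $r$ with $\mms^k-\eps\le r\le\mms^k$.
They asked whether $\mathrm{poly}(k,\log(1/\eps))$ queries are enough, and compared the question with the gap for envy-freeness.
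A quantitative version of their adversary argument for the exact problem shows that their bound is optimal for fixed $k$.

\begin{theorem}\label{thm:pie}
Let $k\ge2$, $s\in(0,1/k)$, and $0<\eps\le\frac12\min\{s,\frac1k-s\}$.
Every deterministic algorithm that finds $r$ with $\mms^k-\eps\le r\le\mms^k$ makes at least $\frac1{8k\eps}-\frac12$ Robertson--Webb queries in the worst case.
\end{theorem}

\begin{proof}
Run the algorithm on the uniform valuation, whose maximin share is $\frac1k-s$, and suppose that it makes $q<\frac1{8k\eps}-\frac12$ queries.
Mark $0$ and the at most $2q$ points that appear in the queries and answers.
For $\varphi\in[0,1/k)$, consider the $k$ separators $[\varphi+j/k,\varphi+j/k+s]$, and surround each of their endpoints by a closed window of radius $\eps$.
A given mark lies in a window for a set of $\varphi$ of measure at most $4\eps$.
Since $(2q+1)\cdot4\eps<1/k$, there is a $\varphi$ whose windows contain no mark.

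The windows have disjoint interiors.
In each of them, change the density to $0$ on the half inside the separator and to $2$ on the other half.
Every window keeps its value, so all answers remain correct.
Each of the $k$ arcs between the separators is now worth $\frac1k-s+2\eps$.
No output is valid for both valuations.
\end{proof}

\section{Conclusion and Future Work}

We have shown that connected envy-free cake cutting is PPAD-complete from seven additive agents onward, whatever the separation parameter.
This gives a further reason to use the maximin share under separation: on a cake, it can be approximated for all agents with $O(n^2\log(1/\eps))$ queries \cite{ESS22}.
Several questions remain.

\begin{itemize}
\item What is the exact query complexity for seven additive agents?
Our additive reduction loses a polynomial factor in precision, so Theorem~\ref{thm:monotone} does not extend to this case.
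\item For monotone valuations, querying all intervals on a fine grid takes $O(1/\eps^2)$ queries.
For which numbers of agents is this necessary?
\item A pie has one more cut than a cake, and an algorithm is free to choose where to open it.
Does this freedom make envy-free division tractable for more agents?
\end{itemize}

\end{document}
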